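\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[nospace]{cite}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}
\allowdisplaybreaks[1]
\def\Pr{{\mathbb{P}}}
\def\E{{\mathrm E}}
\def\C{{\mathrm C}}
\def\sP{{\mathsf P}}
\def\sQ{{\mathsf Q}}
\def\one{{\mathbf 1}}

\begin{document}
\title{Polynomial-Time Codes with Zero Dispersion for the AWGN Channel with Very Little Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Without feedback, a reliable length-$n$ code for the additive white Gaussian noise (AWGN) channel has a gap to capacity of order at least $n^{-1/2}$, so its scaling exponent is at least~$2$. Random variable-length codes pass this barrier with a single acknowledgment, but they are decoded by exhaustive search. We show that polynomial-time codes can also pass it, using only $2^{O((\log\log n)^2)}$ bits of feedback in total. For every $\omega>0$, our codes have average length~$n$, error probability $1/n$ and gap to capacity $O(n^{-1/2}(\log n)^{-\omega})$. With quasi-polynomial complexity and $n^{\gamma+o(1)}$ bits of feedback, where $0<\gamma\le1/6$, the scaling exponent is at most $12/(6+\gamma)<2$. The proof rests on a recursive transform that turns $n$ uses of any binary-input channel into $o(\sqrt n)$ successive erasure problems whose sizes vary slowly.

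We also obtain a moderate deviations result. At a gap to capacity $\rho_n$, the polynomial-time codes have error probability $2^{-(1-o(1))n\rho_n}$, even when $\rho_n$ is smaller than $n^{-1/2}$ by a power of $\log n$.
\end{abstract}

\section{Introduction}
\subsection{The Additive White Gaussian Noise Channel}
The AWGN channel maps inputs $X_1,X_2,\ldots$ to outputs $Y_i=X_i+Z_i$, where the $Z_i$ are independent standard normal variables. Its capacity at power $P>0$ is $\C(P)\triangleq\frac12\log(1+P)$. Suppose that the length is~$n$, each codeword has energy at most $nP$, and the error probability is a fixed $\varepsilon$. The largest number of messages then satisfies \cite{PPV10,Hayashi09}
\begin{equation}
\log M=n\C(P)+\sqrt{n\mathrm V(P)}\,\Phi^{-1}(\varepsilon)+O(\log n), \label{normal}
\end{equation}
where $\mathrm V(P)>0$ is the dispersion and $\Phi$ is the standard normal cdf.

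The square-root term disappears if the length may vary and the destination can tell the source when to stop. With average length~$n$ and average power~$P$, random codes achieve
\begin{equation}
\log M\ge n\C(P)-\log(1/\varepsilon)-O(\log n). \label{vlf}
\end{equation}
This \emph{zero dispersion} phenomenon was found by Polyanskiy, Poor and Verd\'u~\cite{PPV11} for discrete channels. Truong and Tan~\cite{TruongTan} treated Gaussian channels, and Yavas, Kostina and Effros~\cite{YKE} studied codes with few decoding times. The decoders behind~\eqref{vlf} examine exponentially many codewords.

\subsection{Polar Codes}
Ar\i kan's polar codes~\cite{Arikan} are efficient, and their gap to capacity is polynomially small. A family whose gap is $n^{-1/\mu}$ is said to have scaling exponent~$\mu$. For binary-input symmetric channels, Ar\i kan's codes satisfy $3.579\le\mu\le4.714$ \cite{HAU14,MHU16}, and the upper bound was later lowered to $4.63$~\cite{WLVG}. Fong and Tan~\cite{FongTan} proved $\mu\le4.714$ for the AWGN channel. Large kernels bring $\mu$ arbitrarily close to~$2$ on erasure channels~\cite{FHMV}, on binary-input symmetric channels~\cite{GRY} and on all discrete memoryless channels~\cite{WangDuursma}. By~\eqref{normal}, codes without feedback cannot go below~$2$.

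This paper asks whether efficient codes can pass the square-root barrier with almost no feedback, as random codes do. On the erasure channel they can, by Gaussian elimination. On other channels, the classical efficient schemes \cite{SK66,ShayevitzFeder} return every channel output to the source. Efficient schemes with reduced feedback~\cite{OoiWornell}, rateless polar codes~\cite{LTCS} and polar coding with feedback~\cite{LCLB} have also been studied. We know of no earlier polynomial-time code for the AWGN channel, or for the binary symmetric channel, that has gap $o(n^{-1/2})$ and uses $o(\sqrt n)$ bits of feedback.

We obtain such a gap with $2^{O((\log\log n)^2)}$ bits of feedback (Theorem~\ref{thmMain}). The construction uses three ideas.

(i) Reveal random parity bits of a block of data one at a time. They look uniform until their number reaches the information content of the block, and they are predictable afterwards. The total deviation from this pattern is $O(1)$, whatever the size of the block.

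(ii) A polar decoder finishes the parity stream of one block before it starts the next. However, consecutive blocks have almost the same information content, up to a known offset. Their streams can therefore run almost in parallel, with only one of them in transition at any time. Repeating this step gives $o(\sqrt n)$ decoding rounds, and in each round all bits but one are either erased or known.

(iii) The number of erasures changes slowly from round to round. A few reports from the destination therefore tell the source how many parity bits each round needs.

Several ingredients are borrowed. Random kernels are used in \cite{FHMV,GRY,WangDuursma}, and coding across the layers of inner blocks is generalized concatenation~\cite{BlokhZyablov}. The overlap in~(ii) resembles the staggered blocks of~\cite{HassaniUrbanke} and the decoding wave of spatial coupling~\cite{KRU}. Requesting parity bits interactively is standard in reconciliation~\cite{BrassardSalvail}, and retransmission after a failed check is decision feedback~\cite{Forney68}. The reduction of the AWGN channel to binary levels follows \cite{AbbeBarron,FongTan}, and the codes of~\cite{FongTan} carry our short packets.

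\subsection{Paper Outline}
Section~\ref{secBackground} lists the existing results that we use. Section~\ref{secBinary} develops the transform for binary inputs. Section~\ref{secAWGN} formulates the feedback problem and builds the codes. Section~\ref{secMain} proves the main result, Section~\ref{secMD} treats moderate deviations, and Section~\ref{secConclusion} discusses what remains open. Three longer proofs are in the appendices.

\subsection{Notation}
Logarithms are to base~$2$, and linear maps on bits are over $\mathrm{GF}(2)$. We write $x^+\triangleq\max\{x,0\}$, $U^t\triangleq(U_1,\ldots,U_t)$ and $\|\sP-\sQ\|\triangleq\sup_{\mathcal E}|\sP(\mathcal E)-\sQ(\mathcal E)|$. We use the fact that the event on which the density of $\sP$ exceeds twice that of $\sQ$ has $\sP$-probability at most $2\|\sP-\sQ\|$. For $x\in\mathbb R$ and $p\in[0,1/2]$, define
\[
\psi(x)\triangleq x^2e^{|x|/8},\qquad
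\sigma(p)\triangleq\begin{cases}p^{7/8}&\text{if }p<1/4,\\(1-2p)^2&\text{if }p\ge1/4.\end{cases}
\]
The \emph{softness} of a random bit is $\sigma(p)$, where $p$ is the probability of its less likely value. Uniform bits and deterministic bits have softness zero.

Complexity means the worst-case number of operations of the encoder and decoder. As usual for polar codes, arithmetic on real numbers and likelihood evaluations have unit cost. A code may use shared random bits and a precomputed table of polynomial size.

\section{Background: Existing Coding and Concentration Results}\label{secBackground}
\begin{Lemma}[{\cite[Th.~1]{FongTan}}]\label{lemFT}
Fix $P>0$. For every power of two $N$, there is a length-$N$ code for the AWGN channel, with shared random frozen bits and no feedback, that has the following properties. Every codeword has energy at most $NP$. The rate is at least $\C(P)-O(N^{-1/4.714}\log N)$. The error probability for uniform message bits is $O(N^{-3}\log N)$. The complexity is polynomial in~$N$.
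\end{Lemma}
\medskip
\begin{Lemma}\label{lemTail}
Let $\zeta_1,\ldots,\zeta_K$ be independent, and let $\Sigma\triangleq\sum_r(\zeta_r-\E[\zeta_r])$.
\begin{enumerate}
\item[(a)] If $|\zeta_r|\le x$ for all $r$, then $\Pr\{|\Sigma|>2x\sqrt{K\lambda}\}\le2e^{-2\lambda}$ for all $\lambda>0$.
\item[(b)] If $\sum_r\E[\psi(\zeta_r)]\le y$ and $0<x\le y/4$, then $\Pr\{|\Sigma|>x\}\le2e^{-x^2/(4y)}$.
\end{enumerate}
\end{Lemma}
\begin{IEEEproof}
Part (a) is Hoeffding's inequality. For (b), the bound $e^z\le1+z+z^2e^{|z|}$ gives $\E[e^{s\Sigma}]\le e^{s^2y}$ for $|s|\le1/8$. Take $s=\pm x/(2y)$.
\end{IEEEproof}

\section{Problem Formulation for Binary Inputs and New Polarization Results}\label{secBinary}
From now on $n$ is sufficiently large, and $g$ is an integer with $64\le g\le\log n$. Let $c_0$ be the absolute positive integer chosen in Appendix~\ref{appB}, and set
\begin{equation}
\lambda\triangleq\lceil100\log n\rceil,\qquad b\triangleq256c_0g\lambda,\qquad B\triangleq4b,\qquad K\triangleq gB^2. \label{params}
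\end{equation}
Note that $g^2\le B$, $K\lambda\le B^3$ and $B=O(\log^2n)$. In this section, $(X^N,Y^N)$ consists of $N$ independent copies of an arbitrary pair $(X,Y)$ with $X\in\{0,1\}$. All bounds are uniform in the law of $(X,Y)$.

\subsection{Schedules}
\begin{Definition}
A \emph{schedule} of length $N$ with $R$ rounds has three parts:
\begin{enumerate}
\item A random seed $\Omega$, independent of $(X^N,Y^N)$.
\item An injective linear map $X^N\mapsto(U_1,\ldots,U_R)$ determined by~$\Omega$. Each $U_t$ is a binary vector of fixed length. The sum of these lengths is the \emph{size} of the schedule.
\item A \emph{predictor}, which maps $(\Omega,Y^N,U^{t-1})$ to a product distribution $q_t$ for $U_t$. With at most one exception, each coordinate is uniform or deterministic under~$q_t$.
\end{enumerate}
\end{Definition}
\medskip

Let $\sP$ be the true law of $(\Omega,Y^N,U^R)$. Let $\sQ$ be the law obtained by keeping $(\Omega,Y^N)$ and drawing each $U_t$ from~$q_t$. Put $\tau_t\triangleq-\log q_t(U_t)$. Let $\nu_t$ be the number of non-deterministic coordinates of $q_t$, and let $\sigma_t\in[0,1]$ be the total softness of its coordinates. For integers $t\notin[1,R]$, the vector $U_t$ is empty and these three quantities are zero.
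\medskip
\begin{Definition}\label{defRegular}
A schedule is \emph{$\delta$-regular} if $\|\sP-\sQ\|\le\delta$ and there exist a \emph{good event} $\mathcal G$ with $\sP(\mathcal G)\ge1-\delta$ and constants $\kappa_t$, zero for $t\notin[1,R]$, such that $V_t\triangleq\tau_t-\kappa_t$ has two properties. First, on $\mathcal G$,
\begin{equation}
|\tau_t-\nu_t|\le B\quad\text{and}\quad|V_t-V_s|\le4B|t-s|^{2/3}\quad\text{for all integers }s,t. \label{R1}
\end{equation}
Second, for every set $\mathcal I$ of $B$ consecutive integers,
\begin{equation}
\sum_{t\in\mathcal I}\E_{\sP}\Big[\Big(\psi\Big(\frac{V_t-V_{t-1}}3\Big)+\sigma_t\Big)\one_{\mathcal G}\Big]\le c_0. \label{R2}
\end{equation}
\end{Definition}

\subsection{Polarization into Erasures}
The next lemma makes idea~(i) precise. It is proved in Appendix~\ref{appA}.
\medskip
\begin{Lemma}\label{lemTransition}
There is an absolute constant $c_*$ for which the following holds. Let $U$ be a binary vector with any law~$q$, and let $T=T(U)$ be a non-negative integer with $|T+\log q(U)|\le1$. Let $w_1,w_2,\ldots$ be independent uniform binary vectors, independent of~$U$. Consider the conditional law of the bit $\langle w_j,U\rangle$ given $w_1,\ldots,w_j$ and the first $j-1$ such bits. Let $\varsigma_j$ be its softness, and let $2^{-h_j}$ be the probability that it gives to the actual value. Then
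\[
\E\Big[\sum_{j\ge1}\big(\psi(h_j-\one\{j\le T\})+\varsigma_j\big)\Big]\le c_*.
\]
\end{Lemma}
\medskip
\begin{Definition}\label{defRecursion}
The schedule $\mathcal S_0$ has length one and one round, with $U_1=X_1$ and $q_1=p_{X|Y}(\cdot|Y_1)$. Given a regular schedule $\mathcal S_{L-1}$ with $R$ rounds, form $\mathcal S_L$ as follows.
\begin{enumerate}
\item Take $K$ independent copies of $\mathcal S_{L-1}$, marked by superscripts $(r)$. Delay copy $r$ by $s_r\triangleq r\bmod B$ rounds. For each integer $a$, define
\[
\bar U_a\triangleq\big(U^{(r)}_{a-s_r}\big)_{r=1}^K,\qquad
\mu_a\triangleq\sum_r\big(\kappa_{a-s_r}+\E_{\sP}[V_{a-s_r}\one_{\mathcal G}]\big),
\]
\begin{equation}
\Delta_a\triangleq\sum_r\big(V^{(r)}_{a-s_r}\one_{\mathcal G^{(r)}}-\E_{\sP}[V_{a-s_r}\one_{\mathcal G}]\big). \label{defDelta}
\end{equation}
We call $\bar U_a$ \emph{block} $a$. It is empty unless $1\le a\le A\triangleq R+B-1$.
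\item Add independent uniform vectors $w_{a,j}$ to the seed. The $j$th \emph{parity bit} of block $a$ is $\langle w_{a,j},\bar U_a\rangle$, for $1\le a\le A$ and $j\ge1$.
\item Use $R'\triangleq(A+1)B$ rounds, and put $d_a\triangleq aB-\lfloor\mu_a\rfloor$. Whenever $d_a+j<R'$, place the $j$th parity bit of block $a$ in round $\max\{1,d_a+j\}$. Round $R'$ consists of $(\bar U_1,\ldots,\bar U_A)$, which makes the map injective.
\end{enumerate}
The predictor of $\mathcal S_L$ is given in Appendix~\ref{appB}, where we also prove the following proposition.
\end{Definition}
\medskip
\begin{Proposition}\label{propSchedule}
If $K^L\le n$, then $\mathcal S_L$ is $n^{-78}$-regular. It has length $K^L$, at most $3B^{L+1}$ rounds, size at most $n^5$ and a predictor of complexity $n^{O(g^2)}$. For $L\ge1$, its good event is contained in the good events of its $K$ copies. On that event, for every integer~$t$,
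\begin{equation}
V_t=\frac{\Delta_{\lceil t/B\rceil}}B+\Gamma_t,\qquad\text{where}\quad|\Gamma_t|\le B^2\Big(1+\frac{|\Delta_{\lceil t/B\rceil}|}B\Big)^{2/3}. \label{linear}
\end{equation}
\end{Proposition}
\medskip
\begin{Remark}
Each level multiplies the length by $gB^2$ and the number of rounds by about~$B$. A schedule of length $N=K^L$ thus has at most $3B\sqrt N\,g^{-L/2}$ rounds.
\end{Remark}
\medskip

Relation~\eqref{linear} says that fluctuations pass almost linearly from one level to the next. This yields idea~(iii), in the following form. The proof is in Appendix~\ref{appC}.
\medskip
\begin{Lemma}\label{lemSlow}
Let $K^L\le n$ and $0\le\ell\le L$. Put $J\triangleq B^9g^{L/2}$ and $D\triangleq Jg^{-\ell/6}$. There are constants $\kappa_{s,t}$ such that, with probability at least $1-n^{-70}$, the good event of $\mathcal S_L$ occurs and
\begin{align}
|\nu_t-\kappa_t|&\le3J&&\text{for all rounds }t, \label{onePoint}\\
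|\nu_t-\nu_s-\kappa_{s,t}|&\le2D&&\text{for all rounds $s,t$ with }|t-s|\le B^{L-\ell}. \label{twoPoint}
\end{align}
\end{Lemma}

\subsection{Recovering a Binary Input with Few Exchanges}
Suppose for now that a source knows $X^N$, a destination knows $Y^N$, and they share random bits and a noiseless two-way link.
\medskip
\begin{Proposition}\label{propRecon}
Let $N=K^L\le n$ and $0\le\ell\le L$. There is a protocol of complexity $n^{O(g^2)}$ of the following form. The destination is first given $F$ linear functions of $X^N$, chosen by the shared randomness, where $F$ is a constant. At most $4B^{\ell+1}$ exchanges follow. In each, the destination sends $\lfloor6\log n\rfloor$ bits, and the source replies with a string whose length is determined by these bits. The destination recovers $X^N$ with probability at least $1-n^{-60}$. The total length $S$ of the replies satisfies
\begin{equation}
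S\le B^{11}\sqrt N\ \text{ always},\qquad F+\E[S]\le NH(X|Y)+B^{11}\sqrt N\,g^{-\ell/6}. \label{recon}
\end{equation}
\end{Proposition}
\begin{IEEEproof}
Use $\mathcal S_L$, and let $R$ be its number of rounds. Then $RJ\le3B^{10}\sqrt N$. For each round $t$, draw a fresh sequence of independent uniform linear checks on~$U_t$. The destination is initially given the first $f_t\triangleq\lfloor\kappa_t-3J\rfloor^+$ checks of every round, so $F=\sum_tf_t$.

Split the rounds into at most $4B^{\ell+1}$ intervals of at most $B^{L-\ell}$ rounds each. Suppose that the destination has decoded all rounds before an interval that starts at~$s$. It computes $\nu_s\le n^5$ and sends it. For every $t$ in the interval, the source replies with checks $f_t+1,\ldots,f_t'$. Here $f_t'$ is $\lceil\nu_s+\kappa_{s,t}+3D\rceil$, clipped to the range $[f_t,f_t+\lfloor12J\rfloor]$. The destination then handles these rounds in order. It runs the predictor, fills in the deterministic coordinates, and solves the checks for the other $\nu_t$ coordinates. If the solution is not unique or does not exist, it continues with arbitrary values. At the end it solves for~$X^N$.

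The clipping gives $S\le12JR\le B^{11}\sqrt N$. For the rest, define $\nu_t$ and $f_t'$ from the true vectors~$U^R$. These values agree with those in the protocol up to its first error, and they are independent of the fresh checks. On the event of Lemma~\ref{lemSlow}, we have $f_t\le\nu_t\le f_t+6J+1$. The clipping is then inactive, and
\[
\nu_t+D\le f_t'\le\nu_t+5D+1.
\]
The deterministic coordinates are correct because $\tau_t<\infty$. Since $D\ge\lambda$, the checks of a round fail to determine the other coordinates with probability at most $2^{-\lambda}$.

Given $(\Omega,Y^N)$, the realized $U^R$ has probability $2^{-\sum_t\tau_t}$ under $\sQ$. By injectivity, it has probability $p(X^N|Y^N)$ under~$\sP$. Hence $\sum_t\tau_t\le1-\log p(X^N|Y^N)$ except with probability $2n^{-78}$. Altogether, with probability at least $1-n^{-60}$, decoding succeeds and, by~\eqref{R1},
\[
F+S=\sum_tf_t'\le\sum_t\tau_t+R(B+5D+1)\le-\log p(X^N|Y^N)+7RD.
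\]
Since $f_t\le\nu_t$ for some outcome, $F\le n^5$, and so $F+S\le2n^5$ always. Taking expectations proves~\eqref{recon}.
\end{IEEEproof}

\section{Problem Formulation of the AWGN Channel and New Coding Results}\label{secAWGN}
\subsection{The AWGN Channel with Limited Feedback}
\begin{Definition}
In an \emph{$(n,M,P,\varepsilon,k)$-code}, the source holds a uniform message $W\in\{1,\ldots,M\}$, and the two terminals share randomness independent of~$W$. The source sends packets of channel symbols. After each packet, the destination returns a non-empty binary string over a noiseless link. The lengths of packets and strings, and the decision to stop, are determined by the earlier strings. When transmission stops, after $N^*$ channel uses in total, the destination outputs~$\hat W$. We require
\[
\E[N^*]\le n,\qquad\E\Big[\sum_{i=1}^{N^*}X_i^2\Big]\le P\,\E[N^*],\qquad\Pr\{\hat W\ne W\}\le\varepsilon,
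\]
and that the expected total length of the strings is at most~$k$.
\end{Definition}
\medskip

Averaged constraints and shared randomness are standard for variable-length codes \cite{PPV11,TruongTan}. In our definition the timing of the feedback carries no information, so $k$ accounts for all of it.

\subsection{Uniform-Input Codes for the AWGN Channel}
Let $m\triangleq\lceil\log n\rceil$, and let $\tilde X$ be normal with mean zero and variance~$P$. Partition $\mathbb R$ into $2^m$ intervals that are equally likely under~$\tilde X$, and label them by $m$-bit strings. A label is transmitted as the conditional mean of $\tilde X$ on its interval.
\medskip
\begin{Lemma}\label{lemConst}
For a uniform label, the channel input $X$ satisfies $\E[X^2]\le P$ and $I(X;Y)\ge\C(P)-O(n^{-1}\log n)$.
\end{Lemma}
\begin{IEEEproof}
Let $X$ be the point assigned to the interval containing $\tilde X$, and put $d\triangleq\E[(X-\tilde X)^2]=P-\E[X^2]$. The bounded intervals have total length $O(\sqrt m)$, and the conditional variance on each unbounded one is at most~$P$. Thus $d=O(m2^{-m})$. If $p^*$ is the law of $\tilde X+Z$, then
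\[
I(X;Y)=\E\big[D(p_{Y|X}(\cdot|X)\|p^*)\big]-D(p_Y\|p^*)=\C(P)-\frac{d\log e}{2(1+P)}-D(p_Y\|p^*).
\]
Joint convexity of relative entropy gives $D(p_Y\|p^*)\le\frac d2\log e$.
\end{IEEEproof}
\medskip
\begin{Proposition}\label{propAWGN}
Fix $P>0$, and let $n$ be sufficiently large. For every integer $\ell\ge0$ with $B^\ell\le n^{1/6}$ and every $\varepsilon\in(0,1)$, there is an $(n,M,P,\varepsilon,B^{\ell+20})$-code of complexity $n^{O(g^2)}$ with
\begin{equation}
\log M\ge n\C(P)-\log(1/\varepsilon)-B^{30}\sqrt n\,g^{-\ell/6}. \label{general}
\end{equation}
\end{Proposition}
\begin{IEEEproof}
Write $\C=\C(P)$ and $\eta\triangleq\sqrt n\,g^{-\ell/6}$. The hypothesis on $\ell$ gives $K^\ell\le n$ and $g^\ell\le n^{1/12}$, so $\eta\ge n^{0.48}$. We may assume that the right side of~\eqref{general} is positive, and in particular that $\varepsilon\ge2^{-n\C}$.

\emph{Units.} Let $K^j\le n$. A \emph{unit of level $j$} consists of $N=K^j$ channel uses. For $1\le i\le m$, apply Proposition~\ref{propRecon}, with parameters $j$ and $\min\{\ell,j\}$, to the vector of $i$th label bits. The side information consists of the channel outputs and the first $i-1$ label bits. Let $F_i$ be the number of initial linear functions.

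The source encodes $(N-F_i)^+$ payload bits as a vector in the common kernel of these functions. It adds a shared uniform vector and uses the sum as the $i$th label bits. The labels are then independent and uniform, and they are independent of the payload and of the randomness of the $m$ protocols. The destination computes the $F_i$ initial values from the shared vector. By running the $m$ protocols in order, it recovers the labels and hence the payload.

Let $S_j$ be the total length of the replies in these protocols when each is given the correct side information. Define the \emph{cost} of the unit as $\chi_j\triangleq K^j+\E[S_j]/\C$. Then $K^j\le\chi_j\le B^{13}K^j$. Moreover $K^{j/2}g^{-\min\{\ell,j\}/6}\le\eta$, since $K^j\le n$ and $K^\ell\le n$. By~\eqref{recon}, the chain rule and Lemma~\ref{lemConst}, the number of payload bits is at least
\begin{equation}
mK^j-\sum_iF_i\ge K^jI(X;Y)+\E[S_j]-B^{12}\eta\ge\C\chi_j-B^{12}\eta-O(\log n). \label{unit}
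\end{equation}

\emph{Sessions.} Fill a cost budget of $n-n^{0.48}$ greedily with units, from the highest level down to level~$0$. This takes at most $B^{13}K$ units of each level, hence at most $B^{17}$ in all, and leaves at most $B^{13}$ of the budget unused. By~\eqref{unit}, the total payload is at least $n\C-2B^{29}\eta$ bits. A \emph{session} sends all units in its first packet and then runs their protocols. It has at most $4B^{\ell+19}\le n^{1/6+o(1)}$ exchanges, and its replies always total at most $n^{1/2+o(1)}$ bits.

The replies must cross the AWGN channel. We cut each reply into messages for the code of Lemma~\ref{lemFT} with length in $[n^{0.3},2n^{0.3})$, padding the last one. Each message is made uniform by adding shared random bits. This code has rate at least $\C-n^{-0.06}$ and error probability at most $n^{-0.9+o(1)}$, and it is used at most $n^{0.2+o(1)}$ times. So the probability that any packet or protocol fails is at most $p\triangleq n^{-0.6}$. Three effects make the expected length of a session exceed the total cost of its units:
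\begin{itemize}
\item the rate loss of the short code, which adds at most $n^{0.44+o(1)}$;
\item the padding, which adds at most $n^{0.3+1/6+o(1)}$;
\item the failures, which add at most $p\,n^{1/2+o(1)}$.
\end{itemize}
The expected length is therefore at most $n-n^{0.48}+n^{0.47}$. The expected energy is at most $P$ times the expected length, by Lemmas~\ref{lemFT} and~\ref{lemConst}. These statements hold for every value of the payload.

\emph{Repetition.} The payload consists of the message and its image under a shared uniformly random affine map to $\lceil\log(1/\varepsilon)\rceil$ bits. After a session, the destination tests this relation and returns one bit. If the test fails, the session is repeated with fresh randomness, up to $n$ sessions in all. The expected number of sessions is at most $1/(1-p)$. This gives $\E[N^*]\le n$ and the stated bound on feedback, and the power constraint is inherited from the sessions.

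The payload is independent of the linear part of the affine map, and hence so is the pair formed by the payload and its estimate. A wrong message therefore passes the test with probability at most~$\varepsilon$. The error probability is at most $p\varepsilon/(1-p)+p^n\le\varepsilon$. Subtracting the test bits from the payload gives~\eqref{general}.
\end{IEEEproof}

\section{Scaling Exponents and Main Result}\label{secMain}
\begin{Definition}
A sequence of $(n,M_n,P,1/n,k_n)$-codes has \emph{zero dispersion} if $\log M_n\ge n\C(P)-o(\sqrt n)$. It has \emph{scaling exponent at most $\mu$} if $\log M_n\ge n\C(P)-n^{1-1/\mu+o(1)}$.
\end{Definition}
\medskip

The error probability is set to $1/n$ so that a code gains nothing significant by occasionally not transmitting at all.
\medskip
\begin{Theorem}\label{thmMain}
Fix $P>0$, $\omega>0$ and $\gamma\in(0,1/6]$. For all sufficiently large $n$ and all $\varepsilon\in(0,1)$, the following codes exist for the AWGN channel.
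\begin{enumerate}
\item[(a)] An $(n,M,P,\varepsilon,k)$-code of complexity $n^{O(1)}$ with $k=2^{O((\log\log n)^2)}$ and
\begin{equation}
\log M\ge n\C(P)-\log(1/\varepsilon)-\frac{\sqrt n}{(\log n)^\omega}. \label{mainA}
\end{equation}
The exponent in the complexity is an absolute constant.
\item[(b)] An $(n,M,P,\varepsilon,k)$-code of complexity $n^{O(\log^2n)}$ with $k=n^{\gamma+o(1)}$ and
\[
\log M\ge n\C(P)-\log(1/\varepsilon)-n^{\frac12-\frac\gamma{12}+o(1)}.
\]
\end{enumerate}
In particular, the codes in (a) have zero dispersion, and those in (b) have scaling exponent at most $12/(6+\gamma)<2$.
\end{Theorem}
\begin{IEEEproof}
Both parts follow from Proposition~\ref{propAWGN}. For (a), take $g=64$ and $\ell=\lceil30\log B+\omega\log\log n\rceil$. Then $B=\Theta(\log n)$, $B^{30}g^{-\ell/6}\le(\log n)^{-\omega}$ and $B^{\ell+20}=2^{O((\log\log n)^2)}$. For (b), take $g=\lfloor\log n\rfloor$ and $\ell=\lfloor\gamma\log n/\log B\rfloor$. Then $B=\Theta(g^2)$, $B^\ell\le n^\gamma$ and $g^\ell=n^{\gamma/2-o(1)}$.
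\end{IEEEproof}
\medskip
\begin{Remark}
Theorem~\ref{thmMain} also holds for every binary-input memoryless channel with positive symmetric capacity, with that capacity in place of $\C(P)$ and no power constraint. In the proof of Proposition~\ref{propAWGN}, take $m=1$ and replace Lemma~\ref{lemFT} by the single-source case of \cite[Prop.~4]{FongTan}, which gives gap $O(N^{-1/4.714})$ and error probability at most $N^{-3}$.
\end{Remark}

\section{Moderate Deviations Regime}\label{secMD}
Theorem~\ref{thmMain} holds uniformly in $\varepsilon$, so it also describes how the error probability decays when the gap to capacity is prescribed.
\medskip
\begin{Theorem}\label{thmMD}
Fix $P>0$. Let $\rho_n\to0$ satisfy $\rho_n\sqrt n(\log n)^\omega\to\infty$ for some $\omega>0$. There are $(n,M_n,P,\varepsilon_n,k_n)$-codes of polynomial complexity with $k_n=2^{O((\log\log n)^2)}$,
\[
\frac1n\log M_n\ge\C(P)-\rho_n\qquad\text{and}\qquad\varepsilon_n=2^{-(1-o(1))n\rho_n}.
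\]
\end{Theorem}
\begin{IEEEproof}
Apply~\eqref{mainA} with $\log(1/\varepsilon_n)=n\rho_n-\sqrt n(\log n)^{-\omega}$.
\end{IEEEproof}
\medskip
\begin{Remark}
This is the decay that~\eqref{vlf} gives for random codes. For much larger gaps it already follows from adding a test and retransmissions to a fixed-length code. The new range is near and below $n^{-1/2}$. At $\rho_n=n^{-1/2}$, for example, \eqref{normal} keeps the error probability of fixed-length codes bounded away from zero, whereas Theorem~\ref{thmMD} gives $2^{-(1-o(1))\sqrt n}$.
\end{Remark}

\section{Concluding Remarks}\label{secConclusion}
We have shown that polynomial-time codes match the random coding bound~\eqref{vlf} to within $o(\sqrt n)$ bits while using $2^{O((\log\log n)^2)}$ bits of feedback.

The result still falls short of~\eqref{vlf} in two ways. It uses more than one acknowledgment, and its loss is far larger than $O(\log n)$. In particular, we obtain a scaling exponent strictly below~$2$ only in quasi-polynomial time. The codes are also not practical, because the degree of the polynomial is very large. Their tables are defined through expectations, and we have not bounded the cost of computing these offline. It would be interesting to know whether zero dispersion is possible in polynomial time with a single acknowledgment, or in near-linear time with $n^{o(1)}$ bits of feedback.

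\appendices
\section{Proof of Lemma~\ref{lemTransition}}\label{appA}
Let $Z_j$ be the $q$-probability of the set of vectors that agree with $U$ on the first $j$ parity bits. Then $2^{h_j}=Z_{j-1}/Z_j$ and $Z_j\ge q(U)$. Put $\xi_j\triangleq h_j-\one\{j\le T\}$. Below, $c$ denotes various absolute constants.

Suppose that the less likely value of bit $j$ has conditional probability $p>0$. When that value occurs, $|\xi_j|\ge\log(1/p)-1\ge0$. We also have $\sigma(p)\le4p\,\psi(\log(1/p)-1)$. For $p\ge1/4$ this follows from $\log\frac1{2p}\ge1-2p$, and for $p<1/4$ from $\psi(\log(1/p)-1)\ge e^{-1/8}p^{-1/8}$. Thus $\E[\varsigma_j]\le4\E[\psi(\xi_j)]$, and it suffices to bound $\E[\sum_j\psi(\xi_j)]$.

For $j>T$, we have $\psi(\xi_j)\le c(2^{h_j}-1)\le c(Z_{j-1}/q(U)-1)$. Given $U$, the mean of $Z_{j-1}/q(U)-1$ is at most $2^{1-j}/q(U)\le2^{T+2-j}$. These terms contribute at most $4c$.

For $j\le T$, we use $\Lambda_j\triangleq2^jZ_j$ and $\Lambda_*\triangleq\inf_{j\ge0}\Lambda_j$. Given $w_1,\ldots,w_j$ and the earlier bits, the mean of $2^{h_j}$ is at most~$2$. Hence $1/\Lambda_j$ is a non-negative supermartingale starting at~$1$, with respect to the vectors $w_j$ and the bits. The maximal inequality gives $\Pr\{\Lambda_*<x\}\le x$, and therefore $\E[\Lambda_*^{-1/2}]\le2$.

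Now condition on $U$, which fixes~$T$. Given also $w_1,\ldots,w_{j-1}$, the mean of $\Lambda_j-\Lambda_{j-1}$ is
\[
\epsilon_j\triangleq2^{j-1}q(U)\le\Lambda_{j-1},\qquad\text{and}\qquad\sum_{j\le T}\epsilon_j\le2.
\]
Let $\phi(x)\triangleq x^{-1/2}-x^{1/2}$. For $j\le T$, put $y\triangleq(\Lambda_j/\Lambda_{j-1})^{1/2}=2^{-\xi_j/2}$. Then
\begin{align*}
\beta_j&\triangleq\phi(\Lambda_j)-\phi(\Lambda_{j-1})-\phi'(\Lambda_{j-1})(\Lambda_j-\Lambda_{j-1})\\
&=(y-1)^2\Big(\frac{y+2}{2y}\Lambda_{j-1}^{-1/2}+\frac12\Lambda_{j-1}^{1/2}\Big)\ge\sqrt2\,(1-2^{-\xi_j/2})^2\,2^{\xi_j/4},
\end{align*}
by the inequality of arithmetic and geometric means. Since $\xi_j\ge-1$ and $2^{1/4}>e^{1/8}$, this gives $\psi(\xi_j)\le c\beta_j$. By telescoping,
\[
\E\Big[\sum_{j\le T}\beta_j\Big]=\E[\phi(\Lambda_T)]+\frac12\E\Big[\sum_{j\le T}\epsilon_j\big(\Lambda_{j-1}^{-1/2}+\Lambda_{j-1}^{-3/2}\big)\Big].
\]
Here $\phi(\Lambda_T)\le\Lambda_*^{-1/2}$ and $\sum_{j\le T}\epsilon_j\Lambda_{j-1}^{-1/2}\le2\Lambda_*^{-1/2}$. For the last sum, use $\Lambda_{j-1}\ge\max\{\epsilon_j,\Lambda_*\}$ and split according to whether $\epsilon_j\le\Lambda_*$. The two geometric series total at most $6\Lambda_*^{-1/2}$. Thus $\E[\sum_{j\le T}\beta_j]\le5\E[\Lambda_*^{-1/2}]\le10$.

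\section{Proof of Proposition~\ref{propSchedule}}\label{appB}
For $\mathcal S_0$ we have $\sP=\sQ$ and $\sP\{\tau_1>x\}\le2^{1-x}$. Take $\kappa_1=0$ and $\mathcal G=\{\tau_1\le B\}$. Then~\eqref{R1} holds, and the left side of~\eqref{R2} is bounded by an absolute constant. Let $c_0$ be an integer exceeding both this constant and $16c_*+6\psi(1)$. Then $\mathcal S_0$ is $n^{-80}$-regular.

Suppose that $\mathcal S_{L-1}$ is $\delta$-regular. We show that $\mathcal S_L$ is $(9K\delta+n^{-80})$-regular. By induction this parameter is at most $(10K)^Ln^{-80}\le n^{-78}$. Primes mark quantities of~$\mathcal S_L$. The recursion $R'=B(R+B)$ gives $R'\le3B^{L+1}\le n^{0.6}$. Put $v\triangleq K/B=4gb$.

\subsection{Concentration of the blocks}
Let $\bar q_a$ be the product of the distributions that the $K$ predictors give for the parts of~$\bar U_a$. Let $\bar\sigma_a$ be its total softness. For $u$ in the support of $\bar q_a$, put $T_a(u)\triangleq\lfloor-\log\bar q_a(u)\rfloor$. Define the \emph{transition round}
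\[
\theta_a\triangleq d_a+T_a(\bar U_a).
\]
For $a\notin[1,A]$ we have $\theta_a=aB$ and $\Delta_a=0$.

Each delay is used by exactly $v$ copies. So by~\eqref{R2}, the sum over $r$ of the terms of~\eqref{R2} with $t=a-s_r$ is at most $c_0v$. We claim that, with $\sP'$-probability at least $1-K\delta-n^{-90}$, all the events $\mathcal G^{(r)}$ occur and, for all integers $a$ and~$a'$,
\begin{equation}
|\Delta_a-\Delta_{a-1}|\le\frac{3b}4,\qquad|\Delta_a-\Delta_{a'}|\le8B^{5/2}|a-a'|^{2/3},\qquad\bar\sigma_a\le3c_0v. \label{conc}
\end{equation}
It suffices to take a union bound over $a,a'\in[0,A+1]$. The first inequality follows from Lemma~\ref{lemTail}(b) with $x=b/4$ and $y=c_0v$, for which $x^2/(4y)=\lambda$. The second follows from~\eqref{R1}, Lemma~\ref{lemTail}(a) and $K\lambda\le B^3$. The third follows from Markov's inequality, since $\E[\exp(\sum_r\sigma^{(r)}_{a-s_r}\one_{\mathcal G^{(r)}})]\le e^{2c_0v}$.

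Call this event $\mathcal C$. On $\mathcal C$ we have $-\log\bar q_a(\bar U_a)=\mu_a+\Delta_a$. Hence, for all integers~$a$,
\begin{equation}
|\theta_a-aB-\Delta_a|\le1,\qquad3b\le\theta_a-\theta_{a-1}\le5b. \label{spacing}
\end{equation}

\subsection{The predictor}
Call a coordinate of $\bar q_a$ \emph{balanced} if both values have probability at least $1/4$, and \emph{biased} otherwise. Let $n_a$ be the number of balanced coordinates. Split $-\log\bar q_a(u)=\iota_0(u)+\iota_1(u)$ into the contributions of the biased and the balanced coordinates, respectively. Call $u$ \emph{admissible} if $\bar q_a(u)>0$ and
\begin{equation}
3b\le d_a+T_a(u)-\theta_{a-1}\le5b,\qquad\iota_0(u)\le64c_0v,\qquad n_a-\iota_1(u)\le64c_0v. \label{admissible}
\end{equation}
The set $\mathcal A_a$ of admissible vectors is determined by the \emph{past} of block~$a$, which consists of the old seeds, the side information and $\bar U^{a-1}$.

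In rounds $t\le2b$, the predictor declares all bits uniform. It then treats blocks $1,\ldots,A$ in order, using its own recovered versions of the earlier blocks. Block $a$ becomes \emph{active} in round $\theta_{a-1}+2b+1$. By then its first
\[
j_a\triangleq(\theta_{a-1}+2b-d_a)^+
\]
parity bits have appeared. The predictor lists the admissible vectors that agree with these bits. While block $a$ is active, it makes the following predictions:
\begin{itemize}
\item Bits of earlier blocks are deterministic, and are computed from the recovered vectors.
\item Bits of later blocks are uniform.
\item The bit of block $a$, if the round contains one, has the law induced by $\bar q_a$ conditioned on the list.
\end{itemize}
After each round $t$, vectors that disagree with the new bit of block $a$ are deleted from the list. If a remaining vector $u$ satisfies $d_a+T_a(u)+2b=t$, the first such vector is taken as $\bar U_a$, and the next block becomes active. Once block $A$ is recovered, all remaining bits are predicted deterministically.

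To build the list, first enumerate the patterns on the biased coordinates with $\iota_0\le64c_0v$. There are at most $2^{64c_0v}$ of them. They are found by depth-first search, abandoning a prefix when its most likely completion violates the bound. For each pattern, solve the $j_a$ parity equations for the balanced coordinates, and test each solution against~\eqref{admissible}.

The predictor gives up if the kernel of this linear system has more than $2^{64c_0v+4b+2}$ elements, if the list is empty, or if some block is still unrecovered in round~$R'$. After giving up, it predicts zeros deterministically. On any input, it runs each old predictor at most once and does $2^{O(v)}=n^{O(g^2)}$ further work, up to a factor polynomial in $n$ and the size of the schedule.

\subsection{Accuracy of the predictor}
Let $\tilde\sP$ be the law in which the $K$ copies independently follow $\sQ$ and the new rounds are formed as in Definition~\ref{defRecursion}. Then $\|\sP'-\tilde\sP\|\le K\delta$. Under $\tilde\sP$, the law of $\bar U_a$ given its past is exactly~$\bar q_a$.

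We have $p^{7/8}+(1-p)^{7/8}\le1+p^{7/8}$ and $2p^2+2(1-p)^2=1+(1-2p)^2$. So, given the past, both $2^{\iota_0(\bar U_a)/8}$ and $2^{n_a-\iota_1(\bar U_a)}$ have mean at most $e^{\bar\sigma_a}$. When $\bar\sigma_a\le3c_0v$, each of the last two conditions in~\eqref{admissible} therefore fails with probability at most $e^{-\lambda}$. By~\eqref{spacing}, the $\tilde\sP$-probability that $\mathcal C$ fails or some block is inadmissible is at most $\delta_1\triangleq2K\delta+n^{-89}$.

If $\bar q_a(\mathcal A_a)<1/2$ for some $a$, then the first such block is inadmissible with conditional probability more than $1/2$. So such an $a$ exists with probability at most $2\delta_1$.

Now condition on everything except the vectors $w_{a,j}$, and assume that all blocks are admissible. Note that $T_a(\bar U_a)\le j_a+3b$. For each $a$, each of the following statements fails with probability at most $2^{-b/3}$.
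\begin{enumerate}
\item \emph{The $\bar q_a$-mass $Z_a$ of the initial list satisfies $2^{j_a}Z_a\le1+2^{1-b/3}$.} This is trivial if $j_a=0$. Otherwise every admissible vector has mass at most $2^{-j_a-b}$, so $\bar U_a$ contributes at most $2^{-b}$ to $2^{j_a}Z_a$. The other admissible vectors are listed with probability $2^{-j_a}$ each, pairwise independently. Their contribution has mean at most $1$ and variance at most $2^{-b}$. Apply Chebyshev's inequality.
\item \emph{No admissible $u\ne\bar U_a$ agrees with $\bar U_a$ on the first $T_a(u)+2b$ parity bits.} The union bound gives $\sum_u2^{-T_a(u)-2b}\le2^{1-2b}$.
\item \emph{The kernel has at most $2^{64c_0v+4b+2}$ elements.} By~\eqref{admissible}, $n_a\le64c_0v+j_a+3b+1$. The expected size of the kernel is at most $1+2^{n_a-j_a}$. Apply Markov's inequality.
\end{enumerate}
Let $\mathcal H$ be the event that $\mathcal C$ occurs and that, for every $a\in[1,A]$, the block is admissible, $\bar q_a(\mathcal A_a)\ge1/2$, and statements 1)--3) hold. Then $\tilde\sP(\mathcal H^c)\le6K\delta+n^{-88}$.

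On $\mathcal H$, induction on $a$ shows that block $a$ is recovered correctly at the end of round $\theta_a+2b$. This happens in time, because $\theta_A+2b<\theta_{A+1}=R'$. The probabilities predicted for the parity bits of block $a$ telescope, and their product is at least $2^{-j_a}\bar q_a(\bar U_a)/Z_a$. Given the seed and the side information, the outcome has $\tilde\sP$-probability $\prod_a\bar q_a(\bar U_a)$. By statement~1), the density of $\sQ'$ on $\mathcal H$ is thus at least $1-n^{-90}$ times that of~$\tilde\sP$. It follows that
\[
\|\sP'-\sQ'\|\le K\delta+\tilde\sP(\mathcal H^c)+n^{-90}\le9K\delta+n^{-80}.
\]
Let $\mathcal G'$ be the part of $\mathcal H$ on which the density of $\sP'$ is at most twice that of~$\tilde\sP$. Then $\sP'(\mathcal G')\ge1-9K\delta-n^{-80}$.

\subsection{Verification of~\eqref{R2}}
We work on $\mathcal H$. Suppose that round $t$ contains the $j$th parity bit of the active block~$a$, and that the predictor gives probability $2^{-h}$ to its actual value. Put $\xi_t\triangleq h-\one\{j\le T_a(\bar U_a)\}$. For all other integers $t$, put $\xi_t\triangleq0$. By statement~1),
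\[
0\le h\le\log\frac{Z_a}{\bar q_a(\bar U_a)}\le T_a(\bar U_a)-j_a+2\le3b+2.
\]
Thus $|\xi_t|\le3b+2$ and $|\tau_t'-\nu_t'|\le B$.

Let $\alpha(t)\triangleq\min\{a\in\mathbb Z:\theta_a\ge t\}$. In round $t$, recovered blocks have $\theta_a<t$, and blocks that are not yet active have $\theta_a\ge t$. Also $\theta_a\ge d_a$. So, for $1<t<R'$,
\[
\tau_t'=\big|\{a\in[1,A]:d_a<t\le\theta_a\}\big|+\xi_t=A+1-\alpha(t)-\big|\{a\in[1,A]:d_a\ge t\}\big|+\xi_t.
\]
For all other $t$, the value of $\tau_t'$ is constant on $\mathcal H$, and $\alpha(t)=\lceil t/B\rceil$. We can therefore choose the constants $\kappa_t'$ so that
\begin{equation}
V_t'=\lceil t/B\rceil-\alpha(t)+\xi_t\quad\text{for all integers }t. \label{newV}
\end{equation}

Fix $\mathcal I=\{t_0,\ldots,t_0+B-1\}$. The increments of $\lceil t/B\rceil-\alpha(t)$ lie in $\{-1,0,1\}$, and by~\eqref{spacing} at most three of them are non-zero on~$\mathcal I$. Since $\psi((x+y+z)/3)\le\psi(x)+\psi(y)+\psi(z)$,
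\begin{equation}
\sum_{t\in\mathcal I}\Big(\psi\Big(\frac{V_t'-V_{t-1}'}3\Big)+\sigma_t'\Big)\le3\psi(1)+2\sum_{t=t_0-1}^{t_0+B-1}\big(\psi(\xi_t)+\sigma_t'\big). \label{window}
\end{equation}
Let $\mathcal E_a$ be the event that blocks $1,\ldots,a-1$ are admissible, $\bar q_a(\mathcal A_a)\ge1/2$, and $\theta_{a-1}\in[t_0-8b,t_0+2b]$. It is determined by the past of block~$a$. At most four of these events occur together, because admissible transitions are at least $3b$ apart. On $\mathcal H$, block $a$ contributes to the last sum in~\eqref{window} only if $\mathcal E_a$ occurs.

Under $\tilde\sP$, condition on a past in $\mathcal E_a$ and on $\bar U_a\in\mathcal A_a$. The block then has the law $q=\bar q_a(\cdot|\mathcal A_a)$, which satisfies $|T_a(u)+\log q(u)|\le1$, and the vectors $w_{a,j}$ are still independent and uniform. The sum in Lemma~\ref{lemTransition} therefore has conditional mean at most~$c_*$. On $\mathcal H$, the predictor uses exactly the conditional laws of that lemma, so this sum bounds the contribution of block~$a$.

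Consequently, the left side of~\eqref{window} times $\one_{\mathcal H}$ has $\tilde\sP$-mean at most $3\psi(1)+8c_*$. Passing to $\sP'$ on $\mathcal G'$ costs a factor of at most~$2$. This proves~\eqref{R2}.

\subsection{Verification of~\eqref{R1} and~\eqref{linear}}
On $\mathcal H$ we have $0\le\theta_{\alpha(t)}-t<5b$. So~\eqref{spacing} and~\eqref{newV} give
\begin{equation}
\big|V_t'-\Delta_{\alpha(t)}/B\big|\le3+|\xi_t|\le B. \label{nearDelta}
\end{equation}
Also $|\alpha(t)-\alpha(s)|\le1+|t-s|/(3b)$. If $1\le|t-s|\le B$, the first bound in~\eqref{conc} gives $|V_t'-V_s'|\le2B+1$. If $|t-s|>B$, then $|\alpha(t)-\alpha(s)|\le3|t-s|/B$, and the second bound gives
\[
|V_t'-V_s'|\le2B+17B^{5/6}|t-s|^{2/3}.
\]
In both cases~\eqref{R1} holds for large~$n$.

Next let $a=\lceil t/B\rceil$. Then $|\theta_a-t|\le|\Delta_a|+B+1$, so
\[
|\alpha(t)-a|\le1+|\theta_a-t|/(3b)\le3(1+|\Delta_a|/B).
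\]
By~\eqref{nearDelta} and~\eqref{conc}, $|V_t'-\Delta_a/B|\le B+17B^{3/2}(1+|\Delta_a|/B)^{2/3}$. This implies~\eqref{linear}.

\subsection{Size and complexity}
Let block $a$ have $m_a$ coordinates. On the non-empty event $\mathcal C$, we have $-\log\bar q_a(\bar U_a)\le m_a+KB$ by~\eqref{R1}, and $|\Delta_a|\le Ab$ by~\eqref{conc}. Hence $\mu_a\le m_a+KB+Ab$. Block $a$ contributes at most $R'+\mu_a^+$ parity bits, and $m_a$ bits to the last round. The new size is therefore at most $2K$ times the old size plus~$n^2$. By induction it is at most $2n^2(2K)^L\le n^5$. The recursion contains at most $2n$ schedules in total, so the predictor has complexity $n^{O(g^2)}$.

\section{Proof of Lemma~\ref{lemSlow}}\label{appC}
All probabilities in this proof are under the true law. Put $J_i\triangleq B^9g^{i/2}$ and $e_i\triangleq2B^8g^{i/3}$. Call a copy of $\mathcal S_0$ \emph{typical} if its good event occurs, and put $\Gamma_t\triangleq V_t$ for it. For $i\ge1$, call a copy of $\mathcal S_i$ typical if its good event occurs, its $K$ copies are typical, and $|\Delta_a|\le BJ_i$ for all~$a$. By~\eqref{linear}, a typical copy of $\mathcal S_i$ has $|\Gamma_t|\le e_i$ for all~$t$.

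Let $p_i$ be the probability that $\mathcal S_i$ is not typical, so $p_0\le n^{-78}$. We show by induction that $p_i\le Kp_{i-1}+2n^{-78}$, which gives $p_i\le n^{-75}$ for $i\le L$.

Suppose that the good event of $\mathcal S_i$ occurs and its $K$ copies are typical. Substituting~\eqref{linear} repeatedly into~\eqref{defDelta} gives
\begin{equation}
\frac{\Delta_a}B=\text{constant}+\sum_{j=0}^{i-1}B^{j-i}\sum_\pi\Gamma^{(\pi)}_{t_\pi}. \label{unroll}
\end{equation}
In the inner sum, $\pi$ ranges over the $K^{i-j}$ independent copies of $\mathcal S_j$, and the indices $t_\pi$ are deterministic. Multiply each term by the indicator that its own copy is typical. This changes nothing on the event considered, and it makes the terms of each inner sum independent and bounded by~$e_j$.

Apply Lemma~\ref{lemTail}(a) to each inner sum, for each $a\in[1,A]$. Since $\sqrt K/B=\sqrt g$ and $g\ge64$, there are constants $z_a$ such that, outside a further event of probability at most $n^{-90}$,
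\[
\Big|\frac{\Delta_a}B-z_a\Big|\le2\sqrt\lambda\sum_{j<i}g^{(i-j)/2}e_j=4\sqrt\lambda B^8g^{i/2}\sum_{j<i}g^{-j/6}\le\frac{J_i}4.
\]
This inequality holds with probability at least $1-n^{-70}$. On the other hand, $\Delta_a$ has mean zero, and $|\Delta_a|\le n$ always, by~\eqref{R1}. Hence $|z_a|\le J_i/4+1$, and the inequality implies $|\Delta_a|\le BJ_i$. This completes the induction.

If $\mathcal S_L$ is typical, then $|V_t|\le J_L+e_L\le2J$. Together with $|\tau_t-\nu_t|\le B$, this proves~\eqref{onePoint}.

For~\eqref{twoPoint}, let $|t-s|\le B^{L-\ell}$. Expand $V_t-V_s$ in the same way, but stop at level~$\ell$:
\[
V_t-V_s=\text{constant}+B^{\ell-L}\sum_\pi\big(V^{(\pi)}_{t_\pi}-V^{(\pi)}_{s_\pi}\big)+\sum_{j=\ell+1}^LB^{j-L}\sum_\pi\big(\Gamma^{(\pi)}_{t_\pi}-\Gamma^{(\pi)}_{s_\pi}\big).
\]
For integers $x$, the bound $|t-s|\le xB$ implies $|\lceil t/B\rceil-\lceil s/B\rceil|\le x$. So $|t_\pi-s_\pi|\le1$ in the first sum, whose terms are then at most $4B\le2e_\ell$ in absolute value by~\eqref{R1}. The terms at level $j>\ell$ are at most $2e_j$ in absolute value. Apply Lemma~\ref{lemTail}(a) as before, with a union bound over $s$, $t$ and the levels. Outside a further event of probability at most $n^{-90}$, each $V_t-V_s$ differs from a constant by at most
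\[
8\sqrt\lambda B^8g^{L/2}\sum_{j\ge\ell}g^{-j/6}\le D.
\]
Replacing $\tau$ by $\nu$ adds at most $2B\le D$, which proves~\eqref{twoPoint}.

\end{document}
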